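# Localized and extended states at strong disorder in 3D Lieb lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Potentials confined to the cube sites of the 3D Lieb lattice leave its compact localized states intact. Numerical work (arXiv:2309.04227) found that a random checkerboard, an ordered checkerboard and a constant shift, each of strength $\mu$ and with impurities of width $W$, split the other states into two families. We study these families on the infinite lattice. We obtain the gaps exactly and prove that the high-energy family is exponentially localized once $(\mu-W/2)W>110$. The low-energy family, in contrast, supports transport at every disorder strength. For any $\alpha>0$, the mean square displacement grows at least as $T^{1/2-\alpha}$ for both checkerboards, and at least as $T^{1-\alpha}$ for the shift whenever its gap is open. Using an estimate from a recent OpenAI preprint, we also prove that for every $W>0$ and every large enough shift, the low-energy family contains an interval of purely absolutely continuous spectrum.

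## 1 Introduction

Flat band lattices host macroscopically many degenerate eigenstates, each supported on a few sites [1]. These compact localized states (CLS) have been proposed as memory elements [2], and their targeted excitation has been demonstrated in photonic lattices [3]. The other eigenstates matter too, since they decide whether amplitude that escapes from a CLS stays nearby.

Generic disorder destroys the CLS of the 3D Lieb lattice, but disorder on the cube sites alone does not. For such disorder, Liu et al. [4] found a mobility edge that seems to diverge at the flat band energy. Danieli, Liu and Römer [5] then studied three increasingly ordered cube-site potentials. About half of the dispersive states collected on the Lieb sites at low energy, and the rest on the cube sites at high energy. Participation numbers suggested that the first family is extended and the second localized. Both studies are numerical.

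The closest rigorous results concern Anderson models with disorder on a sub-lattice. Elgart and Sodin [6] proved strong-disorder localization away from special energies, and gave examples in which sufficiently high moments of the position diverge. Hislop, Kirsch and Krishna [7] derived transport bounds from generalized eigenfunctions. For the ordinary 3D Anderson model, a 2026 OpenAI preprint [8] proves absolutely continuous (a.c.) spectrum in a fixed energy interval. Finite-volume delocalization [9] and a proposed proof of diffusion [10] followed. These three works require weak disorder. At strong Bernoulli disorder, an a.c. component has been reported in high dimensions (Liu, Shi and Zhang; see [9]).

In the present work we treat the three potentials of Ref. [5] with no smallness assumption on $W$. We first determine the gaps and prove localization of the high-energy family (Theorems 1 and 2). Our main results concern the low-energy family. Theorem 3 gives power-law growth of the mean square displacement at arbitrary disorder, including the model of Ref. [4]. Theorem 4 gives purely a.c. spectrum for the constant shift. To our knowledge, neither was known for these lattices. Only Theorem 4 depends on Ref. [8].

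Section 2 defines the model and section 3 develops the resolvent estimates. The theorems are stated and proved in section 4, and section 5 lists what remains open.

## 2 Lieb lattices and cube-site potentials

The lattice $\mathcal L_3(1)$ has cube sites $x\in\mathbb Z^3$ and a Lieb site $(x,j)$ between $x$ and $x+e_j$, for $j=1,2,3$. We write $X,Y$ for sites of either kind. Neighbors are coupled by hopping $-1$, and the potential vanishes on Lieb sites.

Multiply the amplitudes at $x$ and $(x,j)$ by $s_x=(-1)^{x_1+x_2+x_3}$. On states $(u,w)$, with $u$ on cube sites and $w$ on Lieb sites, the Hamiltonian becomes

$$H=\begin{pmatrix}\varepsilon&\nabla^*\\ \nabla&0\end{pmatrix},\qquad (\nabla u)_{(x,j)}=u_{x+e_j}-u_x. \tag{1}$$

Here $\nabla^*\nabla=-\Delta=6-A$, where $A$ is the adjacency matrix of $\mathbb Z^3$, and $\|\nabla\|^2=12$. The CLS are the plaquette circulations $(0,w)$. They obey $\nabla^*w=0$, so they are zero modes for every $\varepsilon$.

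The potentials of Ref. [5] are

$$\varepsilon_x=\mu\tau_x+\omega_x,\qquad \mu\ge0, \tag{2}$$

with $\omega_x$ independent and uniform on $[-W/2,W/2]$. The three patterns are:

- (i) the random checkerboard, where the $\tau_x$ are independent fair signs;
- (ii) the ordered checkerboard, $\tau_x=s_x$;
- (iii) the constant shift, $\tau_x=1$.

Setting $\mu=0$ gives the model of Ref. [4]. We put $m=\mu-W/2$ and $\xi_x=\varepsilon_x-\mathbb E\varepsilon_x$. The $\xi_x$ are independent, identically distributed and bounded. Their variance $\sigma^2$ is $\mu^2+W^2/12$ in case (i) and $W^2/12$ otherwise.

## 3 Method

### 3.1 Measures of confinement and transport

For a normalized eigenstate, the projected probabilities are $Q_{\mathcal C}=\|u\|^2$ and $Q_{\mathcal L}=\|w\|^2$. We measure transport from a site $X_0$ by the time-averaged moments

$$\begin{aligned}M_p(T)&=\frac2T\int_0^\infty e^{-2t/T}\sum_X|X-X_0|^p\,\mathbb E|\langle X|e^{-itH}|X_0\rangle|^2\,dt\\&=\frac1{\pi T}\int dE\sum_X|X-X_0|^p\,\mathbb E|G_{XX_0}(E+i/T)|^2,\end{aligned}\tag{3}$$

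where $G(z)=(H-z)^{-1}$. The second line is Plancherel's identity. Constants $c,C>0$ may depend on $\mu$ and $W$.

### 3.2 Decimation

We eliminate the Lieb sites, as was done for a quasiperiodic 2D Lieb lattice in Ref. [11]. For $z=E+i\eta$ with $\eta>0$,

$$R=(-\Delta+z\varepsilon-z^2)^{-1},\qquad G=\begin{pmatrix}zR&R\nabla^*\\ \nabla R&(\nabla R\nabla^*-1)/z\end{pmatrix}. \tag{4}$$

Likewise, a real $E\neq0$ lies in the spectrum exactly when $-\Delta+E\varepsilon-E^2$ is not invertible. The effective disorder thus has width $|E|W$. It is weak near the flat band, but there the effective energy approaches the band edge, so weak-disorder results at fixed energy do not apply.

Let $f$ live on cube sites and set $u=Rf$. The Ward identity for $G$ reads

$$|z|^2\|u\|^2+\|\nabla u\|^2=\eta^{-1}\operatorname{Im}\langle f,zRf\rangle. \tag{5}$$

Let $g=(-\Delta)^{-1}$. Its kernel obeys $0<g_{xy}\le C/(1+|x-y|)$, and we write $g_0=g_{xx}$. Let $\mathbf g$ and $\mathbf R$ be the restrictions of $g$ and $R$ to $S=\{x,y\}$, where $x=y$ is allowed. Then $1/12\le\mathbf g\le2g_0$. The Dirichlet principle gives

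$$\|\nabla u\|^2\ge\langle u|_S,\mathbf g^{-1}u|_S\rangle. \tag{6}$$

We define $\Lambda_{xy}(\eta)=\|\mathbf R-\mathbf g\|$.

**Lemma 1.** *Let $\varepsilon$ be bounded and real, $0<\eta\le|E|$, and $u=R|x\rangle$.*

*(a) We have $\|u\|^2\le2\Lambda_{xx}/(|E|\eta)$. If $\varepsilon\ge m>0$ and $E<0$, then also $\|u\|^2\le\Lambda_{xx}/(m\eta)$.*

*(b) If $\eta=|E|$, then $\|u\|_6\le C$.*

*(c) There is $c_0>0$ with the following property. If $\eta\le\eta_1$ and $(\eta_1/\eta)\Lambda_{xy}(\eta_1)\le c_0$, then $\Lambda_{xy}(\eta)\le C(\eta_1/\eta)\Lambda_{xy}(\eta_1)$.*

*Proof.* (a) Write $R_{xx}=g_0+d$. Equations (5) and (6) give

$$|z|^2\|u\|^2\le\frac E\eta\operatorname{Im}d+\operatorname{Re}R_{xx}-\frac{|R_{xx}|^2}{g_0}=\frac E\eta\operatorname{Im}d-\operatorname{Re}d-\frac{|d|^2}{g_0}\le\frac{2|E||d|}\eta.$$

For the second bound, the imaginary part of $\langle u,R^{-1}u\rangle=\overline{R_{xx}}$ is $\eta\langle u,(\varepsilon-2E)u\rangle=-\operatorname{Im}d$.

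(b) Equations (5) and (6) give $\|\nabla u\|^2\le\sqrt2\,|R_{xx}|\le\sqrt{2g_0}\,\|\nabla u\|$. Now use the Sobolev inequality $\|u\|_6\le C\|\nabla u\|$ on $\mathbb Z^3$.

(c) The matrix $z\mathbf R$ has positive definite imaginary part, so $\mathbf R$ is invertible. Put $\mathbf F(z)=(\mathbf g^{-1}-\mathbf R^{-1})/z$. Given $a\in\mathbb C^S$, take $f=\mathbf R^{-1}a$, so that $Rf$ equals $a$ on $S$. Then (5) and (6) give

$$\operatorname{Im}\langle a,\mathbf Fa\rangle=\frac{\eta}{|z|^2}\Big(|z|^2\|Rf\|^2+\|\nabla Rf\|^2-\langle a,\mathbf g^{-1}a\rangle\Big)\ge0.$$

Thus $\phi=\langle a,\mathbf Fa\rangle$ is a Herglotz function, and $|\phi'|\le|\phi|/\eta$ by the Schwarz–Pick lemma. Integrating in $\eta$ and maximizing over $a$ yields $\|\mathbf F(E+i\eta)\|\le2(\eta_1/\eta)\|\mathbf F(E+i\eta_1)\|$. The norms $\|\mathbf R-\mathbf g\|$ and $\|\mathbf R^{-1}-\mathbf g^{-1}\|$ are comparable whenever either is small. Since $|E+i\eta|\le|E+i\eta_1|$, the claim follows. ∎

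### 3.3 Long waves near the flat band

We take $E<0$ small, and assume $m>0$ in case (iii). Define

$$\kappa=\begin{cases}|E|&\text{in cases (i), (ii)},\\ |E|^{1/2}&\text{in case (iii)},\end{cases}\qquad \theta=\frac{\kappa^2\eta}{|E|},\qquad \ell=\frac\kappa\theta. \tag{7}$$

Here $\kappa$ is the scale of the wave number, and $\ell$ is the distance a free wave travels in time $1/\eta$. Fix $0<\gamma<1/2$ and consider

$$|E|^{3-\gamma}/\kappa\le\eta\le|E|. \tag{8}$$

The lower bound is equivalent to $E^2\ell\le|E|^\gamma$.

We compare $R$ with

$$R^0=\big(-\Delta+z\,\mathbb E\varepsilon-\beta z^2\big)^{-1},\qquad \beta=1+\sigma^2g_0.$$

Write $r=(-\Delta-\zeta)^{-1}$. In case (i), $R^0=r$ with $\zeta=\beta z^2$. In case (iii), $R^0=r$ with $\zeta=-\mu z+\beta z^2$.

In case (ii), put $a=6-\beta z^2$ and $\chi=(a^2-\mu^2z^2)^{1/2}$, with the branch near $6$. Since $sA=-As$, we have $(a+\mu zs-A)(a-\mu zs+A)=\chi^2-A^2$. Hence

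$$R^0=r+\frac{a-\chi-\mu zs}{2\chi}\,(r+srs),\qquad \zeta=6-\chi=\Big(\beta+\frac{\mu^2}{12}\Big)z^2+O(z^4).$$

In all cases $R^0_{xy}=r_{xy}(1+O(|E|))$. Also, $\zeta$ is a power series in $z$ with real coefficients, and $|\zeta|\asymp\kappa^2$, $|\operatorname{Im}\zeta|\asymp\theta$. The density of states of $-\Delta$ is at most $C\sqrt t$ at energy $t$. Integrating $|t-\zeta|^{-2}$ and $|\zeta|/(t|t-\zeta|)$ against this bound gives

$$\|R^0\|\le C/\theta,\qquad \|R^0|x\rangle\|^2\le C\ell,\qquad |R^0_{xy}-g_{xy}|\le C\kappa\log(1/|E|). \tag{9}$$

**Proposition 2.** *For all $\mu$ and $W$ as above and all sufficiently small $|E|$, uniformly in the range (8) and in $y$,*

$$\big\|\,\mathbb ER|y\rangle-r|y\rangle\big\|\le|E|^{\gamma/2}\,\ell^{1/2}. \tag{10}$$

The proof follows the bootstrap scheme for local laws of random matrices [12]. Concentration through fourth powers of resolvent entries was used for the Anderson model in Ref. [13], and the band-edge shift by the self-energy appears in Ref. [14]. Lemma 1 adapts these ideas to the complex coupling $z\varepsilon$, whose imaginary part need not have a fixed sign.

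*Proof.* Write $Z\prec\Phi$ if, for all $\alpha,D>0$, we have $\mathbb P(|Z|>|E|^{-\alpha}\Phi)\le|E|^D$ for small $|E|$, uniformly in the site indices and in $\eta$. The Combes–Thomas bound [15] gives, for every real potential,

$$|R_{xy}|\le C(|E|\eta)^{-1}e^{-c\eta|x-y|}.$$

Consequently, lattice sums below can be cut off at distance $|E|^{-4}$, where union bounds apply. Exceptional events contribute negligibly to all moments.

*Step 1: improving an a priori bound.* Suppose that at some $\eta$ in (8),

$$\Lambda_{xy}\prec\Phi,\qquad \|R|y\rangle\|_2\prec n_2,\qquad \|R|y\rangle\|_4\prec n_4,$$

with deterministic $\kappa\le\Phi\le1$ and $n_2,n_4\ge1$.

Redrawing $\xi_v$ shifts it by a bounded amount $t$. This changes $R_{xy}$ by $-ztR_{xv}R_{vy}/(1+ztR_{vv})$, where $zR_{vv}\prec|E|$. By Cauchy–Schwarz, the root sum of squares of these changes over $v$ is $\prec|E|n_4^2$. For $q\ge2$, the moment Efron–Stein inequality [16] bounds the $L^q$ norm of $R_{xy}-\mathbb ER_{xy}$ by $C\sqrt q$ times the $L^q$ norm of that root sum. Since $q$ is arbitrary,

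$$R_{xy}-\mathbb ER_{xy}\prec|E|n_4^2.$$

For the mean, the resolvent identity gives

$$\mathbb ER|y\rangle-R^0|y\rangle=-R^0f,\qquad f_v=\mathbb E\big[(z\xi_v+z^2\sigma^2g_0)R_{vy}\big].$$

Let $R^{(v)}$ be $R$ with $\xi_v$ set to zero. Then $R_{vy}=R^{(v)}_{vy}/(1+z\xi_vR^{(v)}_{vv})$ and $R^{(v)}_{vv}-g_0\prec\Phi$. Work on the event $|R^{(v)}_{vv}-g_0|\le|E|^{-\alpha}\Phi$, which is independent of $\xi_v$. Expanding the denominator and averaging over $\xi_v$ gives

$$\mathbb E_{\xi_v}\big[(z\xi_v+z^2\sigma^2g_0)R_{vy}\big]=R^{(v)}_{vy}\Big[z^2\sigma^2\big(g_0-R^{(v)}_{vv}\big)+O(|E|^{3-2\alpha})\Big].$$

On this event $|R^{(v)}_{vy}|\le2|R_{vy}|$. As $|E|\le\Phi$, summing over $v$ yields

$$\|f\|\prec E^2\Phi\,n_2. \tag{11}$$

Together with (9), these bounds give

$$\Lambda_{xy}\prec\kappa+|E|\,n_4^2+E^2\Phi\,n_2\,\ell^{1/2}. \tag{12}$$

*Step 2: closing the estimate.* Lemma 1(a) allows $n_2^2=\Phi/\theta$ in all three cases. If $|R_{vy}|\le g_{vy}+\Phi'$, then $|R_{vy}|^4\le16g_{vy}^4+4\Phi'^2|R_{vy}|^2$. Since $\sum_vg_{vy}^4<\infty$, we may take $n_4^4=1+\Phi^2n_2^2$. Hence, whenever $\rho:=E^2\Phi/\theta\le1$,

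$$\Lambda_{xy}\prec\Phi\quad\Longrightarrow\quad\Lambda_{xy}\prec\kappa+\rho^{1/2}\Phi. \tag{13}$$

*Step 3: the initial scale.* At $\eta=|E|$, Lemma 1(b) allows $\Phi=1$, and thus $n_2=\theta^{-1/2}$. It also allows $n_4^4=n_2$, because $\|u\|_4^4\le\|u\|_2\|u\|_6^3$. Then (12) gives $\Lambda_{xy}\prec|E|^{1/2}$, which equals $\kappa$ in case (iii). In cases (i) and (ii) we have $\rho=\Phi$. Two applications of (13) then give $\Lambda_{xy}\prec|E|^{3/4}$ and $\Lambda_{xy}\prec\kappa$.

*Step 4: lowering $\eta$.* Suppose $\Lambda_{xy}(\eta_1)\prec\kappa$. Let $\eta$ lie in (8), with $|E|^{\gamma/4}\eta_1\le\eta\le\eta_1$. Lemma 1(c) allows $\Phi=|E|^{-\gamma/4}\kappa$ at $\eta$. Then $\rho\le|E|^{3\gamma/4}$, so (13) restores $\Lambda_{xy}(\eta)\prec\kappa$. At most $\lceil6/\gamma\rceil$ such steps cover (8).

Finally, use (11) with $\Phi=\kappa$ and $n_2=\ell^{1/2}$:

$$\|R^0f\|\prec E^2\ell\cdot\ell^{1/2}\le|E|^\gamma\ell^{1/2}.$$

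Replacing $R^0|y\rangle$ by $r|y\rangle$ costs at most $C|E|\ell^{1/2}$. This proves (10). ∎

## 4 Results

### 4.1 Projected probabilities and spectral gaps

We begin with the separation into two families. Put

$$E_1=\tfrac12\big(\sqrt{m^2+48}-m\big),\qquad E_2=\tfrac12\big(\sqrt{m^2+24}-m\big).$$

**Theorem 1.** *For every realization, on the infinite lattice or on a periodic lattice of even side at least $4$, the following windows contain no spectrum.*

| Potential | Condition | Window |
|---|---|---|
| (i) | $m>\sqrt6$ | $E_1<\lvert E\rvert<m$ |
| (ii) | $m>0$ | $E_2<\lvert E\rvert<E_2+m$ |
| (iii) | $m>0$ | $0<E<m$, and $E<-E_1$ |

*These windows are optimal. On the infinite lattice their finite end points almost surely belong to the spectrum. If the condition fails, the spectrum almost surely contains $[-\sqrt{12},\sqrt{12}]$.*

*Suppose the condition holds on a periodic lattice with $N$ cells. Then exactly $N$ states lie beyond the gap (the high-energy family). They satisfy $Q_{\mathcal L}\le12/(12+m^2)$. If $\sum_x\varepsilon_x\ne0$, exactly $N-1$ other states have nonzero energy (the low-energy family). They satisfy $|E|<12/m$, and $Q_{\mathcal C}\le12/(12+(m-|E|)^2)$ whenever $|E|\le m$.*

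*Proof.* Write $-\Delta+E\varepsilon-E^2=U-A$, with $U_x=6+E(\varepsilon_x-E)$. In the windows of (i) and (iii), $\inf_x|U_x|>6\ge\|A\|$, so $U-A$ is invertible. In the window of (ii) with $E>0$, we have $\inf_xs_xU_x>0$. As $sA$ is anti-Hermitian, $s(U-A)$ is invertible. For $E<0$, use $-s$.

By the usual Weyl sequence argument [15], the almost sure spectrum contains that of each periodic configuration in the support of the disorder. A constant $\varepsilon=v$ has the dispersive spectrum $0\le E(E-v)\le12$. The pattern $\varepsilon=ms$ has $0\le(6-E^2)^2-m^2E^2\le36$. Taking $v=\pm m$ in (i), the pattern in (ii) and $v=m$ in (iii) gives the end points. For $0<m\le\sqrt6$, the bands of $v=\pm m$ cover $[-\sqrt{12},\sqrt{12}]$. For $m\le0$, the configuration $\varepsilon=0$ lies in the support.

To count states, replace $\varepsilon$ by $t\varepsilon$ with $t\ge1$. The windows only widen, so no eigenvalue crosses them. For large $t$, exactly $N$ eigenvalues are of order $t$, and the other $3N$ remain bounded. A zero mode has constant $u$, with $u\sum_x\varepsilon_x=0$. If the sum is nonzero, there are therefore $\dim\ker\nabla^*=2N+1$ zero modes.

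Lastly, $Ew=\nabla u$ gives $E^2Q_{\mathcal L}\le12Q_{\mathcal C}$. For $|E|\le m$, the equation $(\varepsilon-E)u=-\nabla^*w$ gives $(m-|E|)^2Q_{\mathcal C}\le12Q_{\mathcal L}$. ∎

The low-energy states share the sub-lattice of the CLS, as observed in Ref. [5]. However, $w=\nabla u/E$ is orthogonal to every CLS, so these states are not superpositions of CLS.

### 4.2 Localization of the high-energy family

The next statement applies the fractional moment method [17]. At large $W$ it is a quantitative counterpart of the localization result of Ref. [6].

**Theorem 2.** *In all three cases, let $W>0$, $E_0\ge110/W$ and $I=\{|E|>E_0\}$. Almost surely the spectrum in $I$ is pure point with exponentially decaying eigenstates, and*

$$\mathbb E\sup_t|\langle X|e^{-itH}\mathbf 1_I(H)|Y\rangle|\le C\varrho^{|X-Y|_1},\qquad \varrho=20\,(E_0W/2)^{-3/4}<1.$$

*In particular, the whole high-energy family is localized if $mW>110$.*

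*Proof.* Condition on the $\tau_x$. Restrict $H$ to a finite box of cube sites and all adjacent Lieb sites. For real $E\in I$, expand $R_{xy}$ over self-avoiding walks from $x$ to $y$, as in Ref. [18]. A walk $v_0,\dots,v_n$ contributes a product of $n+1$ factors $(E\omega_{v_i}-a_i)^{-1}$, where $a_i$ does not depend on $\omega_{v_0},\dots,\omega_{v_i}$.

For every $a$ we have $\mathbb E|E\omega-a|^{-3/4}\le4(|E|W/2)^{-3/4}$. There are at most $6\cdot5^{n-1}$ walks of length $n\ge1$. Integrating successively along each walk gives $\mathbb E|R_{xy}|^{3/4}\le C\varrho^{|x-y|_1}$, uniformly in the box. Here $\varrho<1$ because $55^3>20^4$.

Let $P_E$ denote the eigenprojections, and let $I'$ be the intersection of $I$ with a fixed bounded interval containing all the spectra. Aizenman's rank-one bound [15, 19] states that

$$\mathbb E\sum_{E\in I}|P_E(x,y)|\le C\int_{I'}\mathbb E|G_{xy}(E)|^{3/4}\,dE.$$

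It needs only bounded, compactly supported densities for the potentials at $x$ and $y$. Lieb sites are covered by $w=\nabla u/E$. Exponential decay of this correlator, uniformly in the box, implies both assertions in infinite volume [15]. ∎

### 4.3 Wave-packet spreading

No choice of parameters produces such a bound near the flat band for the checkerboards, nor for the shift with an open gap.

**Theorem 3.** *Let $p>0$ and $\alpha>0$. The following bounds hold for all sufficiently large $T$.*

*(a) For either checkerboard, with arbitrary $\mu,W\ge0$ and $X_0$ a cube site,*
$$M_p(T)\ge T^{\,p-3/2-\alpha}.$$

*(b) For the constant shift, with arbitrary $W\ge0$, $\mu>W/2$ and $X_0$ a Lieb site,*
$$M_p(T)\ge T^{\,(4p-3)/5-\alpha}.$$

*In particular, $M_2(T)\ge T^{1/2-\alpha}$ in (a) and $M_2(T)\ge T^{1-\alpha}$ in (b).*

The mechanism is familiar from the 1D random dimer model [20, 21]: a shrinking window of weakly scattered modes carries the transport. Proposition 2 controls that window in three dimensions.

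*Proof.* Put $\eta=1/T$. Define $E_T$ by $E_T^{2-\gamma}=\eta$ in (a) and by $E_T^{5/2-\gamma}=\eta$ in (b). For $E\in[-E_T,-E_T/2]$, condition (8) holds and $\eta/|E|\to0$. Hence $k^2:=\operatorname{Re}\zeta\asymp\kappa^2$ and $|\operatorname{Im}\zeta|\ll k^2$.

Fourier transform $r_{x0}$ in $(x_2,x_3)$, with momenta $(q_2,q_3)$. What remains is a one-dimensional Green function, so

$$|\hat r(x_1,q_2,q_3)|=\frac{e^{-|x_1||\operatorname{Im}q_1|}}{2|\sin q_1|},\qquad \sum_{j=1}^3(2-2\cos q_j)=\zeta.$$

For $k/4\le q_2,q_3\le k/2$, the solution near zero has $|q_1|\asymp\kappa$ and $|\operatorname{Im}q_1|\asymp1/\ell$. Let $\Pi$ be the orthogonal projection onto these momenta and onto the slab $\ell\le x_1\le2\ell$. Then $\|\Pi r|0\rangle\|^2\ge c\ell$. Proposition 2 gives

$$\|\Pi\,\mathbb ER|0\rangle\|^2\ge c\ell. \tag{14}$$

(a) Take the origin at $X_0$; the estimates above hold on either parity class. Here $\ell=T$. Equations (4) and (14) and Jensen's inequality give $\sum_{x_1\ge\ell}\mathbb E|G_{x0}|^2\ge cE^2\ell$. Inserting this in (3) gives

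$$M_p(T)\ge cE_T^3T^p=cT^{\,p-3/(2-\gamma)}.$$

(b) By symmetry take $X_0=(0,2)$. Here $\ell=|E|^{1/2}T$. The operator $\mathbb ER$ is translation invariant, so for $x\ne0$,

$$\mathbb EG_{(x,2),X_0}=z^{-1}(\nabla_2\nabla_2^*\,\mathbb ER)_{x0}.$$

On the range of $\Pi$, the operator $\nabla_2\nabla_2^*$ multiplies by $2-2\cos q_2\asymp|E|$. Thus (14) gives $\sum_{x_1\ge\ell}\mathbb E|G_{(x,2),X_0}|^2\ge c\ell$. By (3),

$$M_p(T)\ge cE_T^{(p+3)/2}T^p=cT^{\,p-(p+3)/(5-2\gamma)}.$$

Choosing $\gamma$ small enough proves both claims. ∎

For the checkerboards, the proof also shows that the conical dispersion of the clean lattice survives in the averaged propagator. Its slope is $(1+\sigma^2g_0)^{-1/2}$ in case (i) and $(1+\sigma^2g_0+\mu^2/12)^{-1/2}$ in case (ii).

### 4.4 Extended states for the constant-shift potential

Spreading alone does not imply continuous spectrum. The a.c. theorem of Ref. [8] does not settle the question directly either. It holds at fixed disorder, whereas our effective disorder varies with $E$, so its exceptional null sets could contain the whole curve we need. We use instead the "finite-volume certificate" from section 2 of that paper, which holds at every energy in its interval.

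**Input [8].** *There are constants $e_*\in(0,1/100)$ and $\lambda_0,c_1,C_1>0$ with the following property. Fix $0<\lambda<\lambda_0$ and $\mathcal E\in(e_*/2,e_*)$. On the 3D torus of side $4^{20n}$, let $h=-\Delta+\lambda V-\mathcal E$, with $V_x$ independent and uniform on $[-1,1]$. There are deterministic $\eta_n\asymp4^{-n}$ such that, with probability tending to one, one can find*

- *a set $\mathcal A$ containing at least half of the sites, and*
- *a diagonal matrix $D$ supported on $\mathcal A$, with $|D_x|\le C_1$ and $\operatorname{Im}D_x\ge c_1$ there,*

*for which $K=(h-\eta_nD)^{-1}$ exists and $\operatorname{Im}K_{xx}\ge c_1$ for all $x\in\mathcal A$.*

**Theorem 4.** *For the constant shift, with any $\mu\ge0$ and $W>0$, let*

$$J=\{E:\ e_*/2<E(E-\mu)<e_*,\ \ |E|W<2\lambda_0\}.$$

*Almost surely, $J$ lies in the spectrum of $H$, and the spectrum in $J$ is purely absolutely continuous.*

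*Proof.* Fix $E\in J$. The operator $h=-\Delta+E\varepsilon-E^2$ has the law described in the input, with $\lambda=|E|W/2$ and $\mathcal E=E(E-\mu)$. Write $\tilde R=(h-i\eta)^{-1}$.

*Step 1: a bound at the fixed energy.* We use the spectral-cut idea of Ref. [8]. Work on the torus with $N$ sites, at $\eta=\eta_n$, and let $P$ project onto $\mathcal A$. For $v=Kf$ we have $\operatorname{Im}\langle f,v\rangle=\eta\langle v,(\operatorname{Im}D)v\rangle$. This implies

$$\|PKP\|\le\frac1{c_1\eta},\qquad \eta\|PK|x\rangle\|^2\ge\frac{c_1}{C_1}\quad(x\in\mathcal A).$$

Let $B$ be the spectral projection of $h$ onto $[-\delta\eta,\delta\eta]$, where $0<\delta\le1$. Let $B'$ be the orthogonal projection onto the range of $PKB$. We have

$$PK(1-B)=(P+\eta PKD)\,h^{-1}(1-B),$$

and $\eta\|h^{-1}(1-B)|x\rangle\|^2\le2\delta^{-2}\operatorname{Im}\tilde R_{xx}$. Splitting $PK|x\rangle$ with $B'$ and $1-B'$ therefore gives

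$$\frac{c_1}{C_1}\le\eta\|B'PK|x\rangle\|^2+C\delta^{-2}\operatorname{Im}\tilde R_{xx}\qquad(x\in\mathcal A).$$

The first term on the right sums over $\mathcal A$ to at most $\operatorname{rank}B/(c_1^2\eta)$. Wegner's estimate [15] gives $\mathbb E\operatorname{rank}B\le\delta\eta N/\lambda$. For small $\delta$, independent of $n$, the expected number of sites where that term exceeds $c_1/(2C_1)$ is thus at most $N/8$.

Once the input has probability at least $3/4$, the expected number of sites with $\operatorname{Im}\tilde R_{xx}\ge c$ is at least $3N/8-N/8$. Translation invariance gives $\mathbb P(\operatorname{Im}\tilde R_{00}\ge c)\ge1/4$. The torus side is of order $\eta_n^{-20}$, so by Combes–Thomas the bound holds on $\mathbb Z^3$ with $c/2$, for large $n$. Hence

$$\mathbb P\Big(\limsup_{\eta\downarrow0}\operatorname{Im}\tilde R_{00}>0\Big)\ge\tfrac14. \tag{15}$$

*Step 2: transfer to the Lieb lattice.* For $\eta\le1$ we have $\|R^{-1}-\tilde R^{-1}\|\le C\eta$ and $\|\tilde R\|\le1/\eta$. The resolvent identity gives $\|\tilde R|0\rangle\|\le C\|R|0\rangle\|$. By (5),

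$$\operatorname{Im}\tilde R_{00}=\eta\|\tilde R|0\rangle\|^2\le CE^{-2}\operatorname{Im}G_{00}(E+i\eta).$$

So (15) holds for $G_{00}$ at every $E\in J$.

*Step 3: purity.* We argue as in Refs. [22, 23]. Let $\nu_x$ be the spectral measure of the cube site $x$. Let $S_x$ be the set of $E$ at which $G_{xx}(E+i0)$ exists, is finite and has positive imaginary part.

The Jakšić–Last theorem [22] concerns independent, absolutely continuously distributed couplings to orthonormal vectors. It states that two such vectors with non-orthogonal cyclic subspaces almost surely have equivalent spectral measures. Neighboring cube sites have $\langle x|H^2|y\rangle=-1$. All the $\nu_x$ are therefore equivalent, and the $S_x$ agree up to Lebesgue null sets.

For almost every $E\in J$, the event $E\in S_0$ is thus translation invariant up to a null event. By Step 2 and Fubini it has probability at least $1/4$, and by ergodicity probability one. Hence $J\setminus S_0$ is almost surely Lebesgue null, and $J$ lies in the spectrum.

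The set $S_0$ does not depend on $\varepsilon_0$, because $1/G_{00}-\varepsilon_0$ does not. Spectral averaging [15], $\int\nu_0(\Omega)\,d\varepsilon_0\le|\Omega|$ for Borel sets $\Omega$, then gives $\nu_0(J\setminus S_0)=0$ almost surely. The singular part of $\nu_0$ gives no weight to $S_0$. So $\nu_0$, and with it every $\nu_x$, is a.c. on $J$.

Finally, a vector orthogonal to all cyclic subspaces of cube sites has $u=0$ and $\nabla^*w=0$. It is a zero mode, and $0\notin J$. ∎

**Corollary.** *For the constant shift, let $W>0$ be arbitrary and*

$$\mu>\max\Big\{\frac W2+\frac{110}W,\ \frac{e_*W}{2\lambda_0}\Big\}.$$

*Then, almost surely, the CLS persist, the high-energy family is exponentially localized, and the low-energy family contains an interval of purely a.c. spectrum.*

*Proof.* If $E<0$ and $E(E-\mu)<e_*$, then $|E|<e_*/\mu$, so $|E|W<2\lambda_0$. Apply Theorems 1, 2 and 4. ∎

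If instead $(\mu+1/10)W\le2\lambda_0$, then $J$ also contains an interval just above $\mu$. The high-energy family is therefore not always localized. For large $\mu$, the condition $W\gtrsim1/\mu$ in Theorem 2 is optimal up to a constant.

## 5 Perspectives and Conclusions

The two families seen in Ref. [5] differ in their dynamics as well as in their sub-lattice. The high-energy family is exponentially localized once $mW>110$. Near the flat band the mean square displacement is unbounded at every $W$, and for the constant shift with an open gap it is at least diffusive up to a factor $T^{-\alpha}$. For storage, this means that the CLS are exactly protected, while amplitude lost to the low-energy family need not stay nearby.

For sub-lattice disorder on $\mathbb Z^d$ with finite clean components, Elgart and Sodin [6] left open whether a.c. spectrum can appear near the special energies at strong coupling. They considered pure point spectrum more plausible. On the Lieb lattice a.c. spectrum does appear: fix $W/\mu$ small, scale up the whole potential, and apply the Corollary.

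Several questions remain. Theorem 4 relies on Ref. [8], whose proof we have not rechecked and whose constants are not explicit. We have not proved a.c. spectrum at strong disorder for the checkerboards or for $\mu=0$. That would need an analogue of the input at distance of order $\lambda^2$ from the band edge. We also have no upper bounds matching Theorem 3, and the constant $110$ is far from sharp. Indeed, the critical points of Ref. [4] give $EW_c\approx16.4$ at $E=1$ and $EW_c\approx16.1$ at $E=0.4$. Both are close to the critical width $16.5$ of the cubic Anderson model, as Eq. (4) suggests.
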